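\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Es{\mathbb E_*}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\gl{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\hX{\widehat X}
\newcommand\bX{\overline X}
\newcommand\bT{\overline T}
\newcommand\bU{\overline U}
\newcommand\tM{\widetilde M}
\newcommand\ett[1]{\mathbf 1\{#1\}}
\newcommand\ii{\mathrm i}

\title[Multiple edges in the configuration model]
{Multiple edges in the configuration model: uncoupling and asymptotic normality}
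\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80; 60F05, 60C05, 62H17}

\begin{document}

\begin{abstract}
Let $X_{ij}$ be the edge multiplicities in the configuration model with
degrees $d_1,\dots,d_n$, where $\max_i d_i=o(\sum_i d_i)$. We show that a sum
$\sum f_{ij}(X_{ij})$ has, after an explicit linear correction, the same limit
distributions as a sum of independent terms, provided no single half-edge
carries a positive fraction of the variance. It follows that the number of
pairs of parallel edges is asymptotically normal if and only if its mean tends
to infinity. This number and the other usual counts of multiple edges are
asymptotically normal for every power law with exponent in $(2,3)$, without
truncation of the degrees, which settles a problem of Angel, van der Hofstad
and Holmgren. The proof is by the method of moments.

The same results hold for contingency tables with fixed margins.
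\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $d_1,\dots,d_n$ be positive integers with even sum $N$. Give vertex $i$ a
set of $d_i$ half-edges, and join the $N$ half-edges by a uniformly random
perfect matching. This is the configuration model of Bollob\'as \cite{Bol}.
All limits below are taken along a sequence of degree sequences, which is
suppressed in the notation.

Let $X_{ij}=X_{ji}$ be the number of edges joining $i$ and $j$; in particular,
$X_{ii}$ is the number of loops at $i$. The distance of the multigraph from
being simple is usually measured by $S:=\sum_iX_{ii}$ and one of
\[
 M:=\sum_{i<j}\binom{X_{ij}}2,\qquad
 \tM:=\sum_{i<j}(X_{ij}-1)_+,\qquad
 M':=\sum_{i<j}\ett{X_{ij}\ge2}.
\]
We also put $Z:=S+M$ and $R:=S+\tM$. Thus $R$ is the number of edges lost in
the erased configuration model \cite{BDM}, where loops are deleted and
parallel edges are merged.

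If $\sum_id_i^2=O(N)$, these variables have bounded means. This case was
treated by Janson \cite{J1,J2}. In \cite{J2} he found the asymptotic
distribution of $Z$, which need not be Poisson, by \emph{uncoupling} the
multiplicities: they are replaced by independent copies, and the moments are
shown to be almost unchanged.

Less is known when $\sum_id_i^2/N\to\infty$. The main example is a power law
with exponent $\tau\in(2,3)$, where $\max_id_i$ is of order
$n^{1/(\tau-1)}\gg\sqrt n$. Angel, van der Hofstad and Holmgren
\cite[Theorems 1.7 and 1.8]{AHH} proved central limit theorems for $S$ and for
$M$, but for $M$ they needed $\max_id_i=o(\sqrt n)$. In
\cite[Section 1.5]{AHH} they asked whether the theorem for $M$ holds for all
$\tau\in(2,3)$ without this restriction, and they posed the same problem for
$\tM$ and $M'$. Their proof goes through Poisson approximation and so needs the
variance to be comparable to the mean; they expected this to fail for some
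$\tau$. Bounds on the size of $R$ are given in \cite{HL,HHLS}. The normal
approximation theorems of Barbour and R\"ollin \cite{BR}, Janson \cite{J3} and
Imai \cite{Imai} concern local statistics, such as numbers of small components,
and do not cover this problem.

We solve the problem for a much larger class of degree sequences. Say that $T$
is \emph{asymptotically normal} if $(T-\E T)/\sqrt{\Var T}$ converges in
distribution to $N(0,1)$.

\begin{theorem}\label{T1}
Suppose that $\max_id_i=o(N)$.
\begin{enumerate}
\item[(i)] $M$ is asymptotically normal if and only if\/ $\E M\to\infty$.
\item[(ii)] $Z$ is asymptotically normal if and only if
$\sum_id_i^2/N\to\infty$.
\item[(iii)] Let $T$ be $\tM$, $M'$ or $R$, and suppose also that either
\begin{enumerate}
\item[(a)] $\max_id_i=O(N/\log N)$, or
\item[(b)] $\sum_{i:\,2\le d_i\le D}d_i=\Omega(N)$ for some fixed $D$.
\end{enumerate}
Then $T$ is asymptotically normal if and only if\/ $\Var T\to\infty$. In case
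\textup{(b)}, this happens if and only if $\sum_id_i^2/N\to\infty$.
\end{enumerate}
\end{theorem}

Both $\max_id_i=o(N)$ and (b) hold under the regularity condition of \cite{AHH}
(the empirical degree distribution converges, together with its mean), unless
the limit is concentrated at $1$. In particular, take i.i.d.\ degrees with
finite mean and infinite variance, and correct the parity at one vertex. Then,
almost surely, all five variables are asymptotically normal conditionally on
the degrees. The next result shows that the variance of $M$ is of larger order
than the mean for every $\tau\in(2,3)$.

\begin{corollary}\label{C1}
Let $2<\tau<3$, and suppose that $d_i\asymp(n/i)^{1/(\tau-1)}$ uniformly in
$i$. Then $M$, $Z$, $\tM$, $M'$ and $R$ are asymptotically normal, and
\begin{gather*}
 \E M\asymp n^{2(3-\tau)/(\tau-1)},\qquad \Var M\asymp(\E M)^{3/2},\\
 \Var\tM\asymp\Var M'\asymp\Var R\asymp n^{3-\tau}\log n.
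\end{gather*}
\end{corollary}

These results come from an uncoupling theorem for arbitrary functions of the
multiplicities. A \emph{cell} is an unordered pair $e=ij$ of vertices, where
$i=j$ is allowed. Put
\begin{equation}\label{gl}
 p_i:=\frac{d_i}N,\qquad p_*:=\max_ip_i,\qquad
 \gl_{ij}:=\frac{d_id_j}N\quad(i\ne j),\qquad \gl_{ii}:=\frac{d_i^2}{2N}.
\end{equation}
Let $\hX_e\sim\Po(\gl_e)$ be independent, and let $\bX_e$ be independent with
$\bX_e$ distributed as $X_e$. For a function $q$ attached to the cell $e$ we
write $\|q\|_s:=(\E|q(\hX_e)|^s)^{1/s}$. Given real functions $f_e$ with
$\|f_e\|_2<\infty$, consider
\[
 T:=\sum_ef_e(X_e).
\]

The degrees are fixed, so a part of each $f_e$ contributes nothing to the
fluctuations of $T$. This part must be removed before we uncouple. Define
\begin{equation}\label{g}
 \beta_e:=\frac{\Cov(f_e(\hX_e),\hX_e)}{\gl_e},\qquad
 g_e(x):=f_e(x)-\E f_e(\hX_e)-\beta_e(x-\gl_e).
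\end{equation}
With $\beta_{i\cdot}:=\sum_jp_j\beta_{ij}$ and
$\beta_{\cdot\cdot}:=\sum_ip_i\beta_{i\cdot}$, let
\begin{equation}\label{h}
 b_{ij}:=\beta_{ij}-\beta_{i\cdot}-\beta_{j\cdot}+\beta_{\cdot\cdot},\qquad
 h_e(x):=g_e(x)+b_e(x-\gl_e).
\end{equation}
Since $\sum_{i\le j}(\alpha_i+\alpha_j)X_{ij}=\sum_i\alpha_id_i$ for any numbers
$\alpha_i$, the difference $T-\sum_eh_e(X_e)$ is a constant. The uncoupled sum
is
\[
 \bT:=\sum_eh_e(\bX_e).
\]
Finally, let $v_e:=\|h_e\|_2^2=\|g_e\|_2^2+\gl_eb_e^2$ and
\[
 \sigma^2:=\sum_ev_e,\qquad \sigma_i^2:=\sum_jv_{ij},\qquad
 V:=\sum_e\E h_e(X_e)^2 .
\]

\begin{theorem}\label{TU}
Suppose that $\max_id_i=o(N)$ and $\sigma>0$. Then $V=O(\sigma^2)$, and both
$\Var T$ and $\Var\bT$ equal $V+O(p_*\sigma^2)$. If moreover
\begin{equation}\label{row}
 \max_i\sigma_i^2/d_i=o(\sigma^2),
\end{equation}
then the L\'evy distance between the distributions of $(T-\E T)/\sigma$ and
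$(\bT-\E\bT)/\sigma$ tends to $0$.
\end{theorem}

The limit does not have to be normal, and single cells may carry a positive
fraction of the variance. (They do so for $M$ in Corollary \ref{C1}.) For
normal limits we obtain the following criterion.

\begin{theorem}\label{TN}
Suppose that $\max_id_i=o(N)$, $\sigma>0$, $V=\Omega(\sigma^2)$ and
\begin{equation}\label{lyap}
 \Lambda:=\sum_e\bigl(\gl_eb_e^4+\|g_e\|_4^4\bigr)=o(\sigma^4).
\end{equation}
Then $T$ is asymptotically normal, and $\Var T\sim V$.
\end{theorem}

The main step is a comparison of moments, proved in Section \ref{S:mom}. For a
family $q=(q_e)$ of functions, let $\gamma_e(q):=\Cov(q_e(\hX_e),\hX_e)$ and
\begin{equation}\label{Gamma}
 \Gamma(q)^2:=\sum_i\frac1{d_i}
 \Bigl(2\gamma_{ii}(q)+\sum_{j\ne i}\gamma_{ij}(q)\Bigr)^2 .
\end{equation}
We have $\gamma_e(h)=\gl_eb_e$ and $\sum_jp_jb_{ij}=0$, and hence $\Gamma(h)=0$.

\begin{lemma}\label{LM}
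Suppose that $p_*\to0$. Let $|q_e|\le A$ for a fixed $A$, let
$\sum_e\|q_e\|_2^2\le1$, and suppose that $\Gamma((q_e^s))\to0$ for each fixed
$s\ge1$. Put $U:=\sum_eq_e(X_e)$ and $\bU:=\sum_eq_e(\bX_e)$. Then, for each
fixed $m$,
\[
 \E(U-\E U)^m=\E(\bU-\E\bU)^m+o(1).
\]
\end{lemma}

The plan of comparing moments with those of an uncoupled sum is taken from
\cite[Section 3]{J2}. There the errors can be added in absolute value, because
the means are bounded. Here the mean may be much larger than the standard
deviation, so the errors have to cancel. We obtain the cancellation from an
exact formula, Lemma \ref{Lrep}, which represents the $X_e$ as a complex
mixture of independent Poisson variables. It is related to the Fourier formula
for conditioned sums, see Holst \cite{Holst}. The correction \eqref{h} combines
the one in Morris's theorem on multinomial sums \cite{Morris} with the double
centring of Hoeffding \cite{Hoeffding}. For a different approach to polynomial
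statistics of a random matching, see F\'eray \cite{Feray}.

\begin{remark}\label{Rsharp}
The condition on $\max_id_i$ cannot be dropped. If $n=2$ and
$d_2=\lfloor\sqrt N\rfloor$, then $X_{12}=d_2-2X_{22}$, and $X_{22}$ converges
in distribution to $\Po(1/2)$. Hence so does
$\bigl(\binom{d_2}2-M\bigr)/(2d_2)$, although $\E M\to\infty$.

Nor can \eqref{row} be dropped. Let all degrees be $1$ and
$T=\sum_{j>1}(-1)^jX_{1j}$. Then $T=\pm1$, while $\bT$ converges to a difference
of two independent $\Po(1/2)$ variables. We do not know whether the extra
assumption in Theorem \ref{T1}(iii) is needed.
\end{remark}

Section \ref{S:bip} treats bipartite multigraphs, that is, contingency tables.

\section{Preliminaries}

From now on $p_*\to0$, and thus $N\to\infty$. Estimates are claimed for large
$N$ and are uniform in the vertices and cells. The letters $c$ and $C$ denote
positive constants. We write $(x)_k$ for the falling factorial and
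$\nabla q(x):=q(x+1)-q(x)$. Recall that $\E(\hX_e-\gl_e)^4=3\gl_e^2+\gl_e$ and
$\beta_e=\E\nabla f_e(\hX_e)$.

Let $k_e\ge0$ be integers with sum $k$. Let
$k_i:=2k_{ii}+\sum_{j\ne i}k_{ij}$ and $k_0:=\sum_ik_{ii}$. Counting ordered
choices of disjoint pairs of half-edges gives
\begin{equation}\label{fact}
 \E\prod_e(X_e)_{k_e}
 =\frac{\prod_i(d_i)_{k_i}}{2^{k_0}(N-1)(N-3)\dotsm(N-2k+1)}.
\end{equation}
This is $0$ if some $k_i>d_i$.

In the next two lemmas we fix a cell and omit it from the notation. If
$\|q\|_1<\infty$ and $\xi$ is complex with $|\xi|=1$, define
\begin{equation}\label{tq}
 \widetilde q(\xi):=e^{-\gl\xi}\sum_{x\ge0}q(x)\frac{(\gl\xi)^x}{x!}
 =\sum_{k\ge0}\nabla^kq(0)\frac{(\gl\xi)^k}{k!}.
\end{equation}
Both series converge absolutely.

\begin{lemma}\label{Ltr}
Let $z:=\sqrt\gl\,(\xi-1)$. Then $|\widetilde q(\xi)|\le\|q\|_1e^{|z|^2/2}$. If
$\|q\|_2<\infty$, then also
$|\widetilde q(\xi)-\E q(\hX)|\le\|q\|_2|z|e^{|z|^2/2}$, and
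\[
 \widetilde q(\xi)=\E q(\hX)+\Cov(q(\hX),\hX)(\xi-1)+\rho(z),
\]
where $\rho$ is entire, $\rho(0)=0$ and
$|\rho'(w)|\le2\|q\|_2|w|e^{|w|^2/2}$ for all complex $w$.
\end{lemma}

\begin{proof}
We have $\widetilde q(\xi)=\E[q(\hX)L(\hX)]$ with $L(x):=e^{-\gl(\xi-1)}\xi^x$.
Since $|L|=e^{|z|^2/2}$, the first bound follows. Furthermore, $L$ is the
generating function of the Charlier polynomials:
$L=\sum_k\psi_kz^k/\sqrt{k!}$, where the $\psi_k$ are orthonormal for
$\Po(\gl)$, $\psi_0=1$ and $\psi_1(x)=(x-\gl)/\sqrt\gl$. Hence
$\widetilde q(\xi)=\sum_ka_kz^k/\sqrt{k!}$ with $\sum_ka_k^2\le\|q\|_2^2$. Let
$\rho$ be the sum of the terms with $k\ge2$. The remaining bounds follow from
the Cauchy--Schwarz inequality, since $\sum_{k\ge1}u^k/k!\le ue^u$ and
$\sum_{k\ge2}k^2u^{k-1}/k!\le2ue^u$ for $u\ge0$.
\end{proof}

\begin{lemma}\label{Lfour}
Let $f$ be one of the four functions below, and define $\beta$ and $g$ by
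\eqref{g}. If $\gl\le1$, then $\|g\|_2^2\asymp\|g\|_4^4\asymp\gl^2$.
Furthermore:
\begin{enumerate}
\item[(i)] If $f(x)=\binom x2$, then $\beta=\gl$ and $\|g\|_2^2=\gl^2/2$, and
$\|g\|_4=O(\gl)$ for $\gl\ge1$.
\item[(ii)] If $f(x)=(x-1)_+$, then $0\le\beta\le1$, and
$\|g\|_2^2\asymp\|g\|_4^4\asymp e^{-\gl}$ for $\gl\ge1$.
\item[(iii)] If $f(x)=\ett{x\ge2}$, then $0\le\beta\le1$, and
$\|g\|_2^2\asymp\|g\|_4^4\asymp\gl e^{-\gl}$ for $\gl\ge1$.
\item[(iv)] If $f(x)=x\log x$, then $0\le\beta\le1+\log(1+\gl)$, and
$\|g\|_2\asymp\|g\|_4\asymp1$ for $\gl\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims on $\beta$ follow from $\beta=\E\nabla f(\hX)$. The norms of $g$ are
positive and continuous in $\gl$, so only $\gl\to0$ and $\gl\to\infty$ need
attention. Since $f(0)=f(1)=0\ne f(2)$, as $\gl\to0$ we have
$\|f\|_2^2\asymp\|f\|_4^4\asymp\gl^2$, $\E f(\hX)=O(\gl^2)$ and $\beta=O(\gl)$.
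Thus $\|f-g\|_4=O(\gl^{5/4})$, and the first claim follows.

In (i), $g(x)=\frac12((x-\gl)^2-x)$, and the claims follow from the Poisson
moments.

In (ii) and (iii), $f$ differs by an affine function from $\pm u$, where
$u=\ett{x=0}$ and $u=\ett{x\le1}$, respectively. Put $a:=\E u(\hX)$. Then
$|\E\nabla u(\hX)|\le a$, so $\|g\mp u\|_4=O(a\sqrt\gl)=o(\sqrt a)$ as
$\gl\to\infty$. Hence $\|g\|_2^2\sim\|g\|_4^4\sim a$.

In (iv), $f$ differs by an affine function from $\gl\varphi(x/\gl)$, where
$\varphi(t):=t\log t-t+1\in[0,(t-1)^2]$. As $\gl\to\infty$, the pair
$\bigl((\hX-\gl)/\sqrt\gl,\gl\varphi(\hX/\gl)\bigr)$ converges with all moments
to $(W,W^2/2)$, where $W\sim N(0,1)$. Hence $g(\hX)$ converges with all moments
to $(W^2-1)/2$.
\end{proof}

\begin{lemma}\label{Lsmall}
Fix $K$. Let $e=ij$ satisfy $\gl_e\max(p_i,p_j)\le K$, and let $x\le3$ satisfy
$\E(X_e)_x>0$. Then $\P(X_e=x)\ge c\P(\hX_e=x)$.
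\end{lemma}

\begin{proof}
We have $x!\P(X_e=x)=P\cdot\E(X_e)_x$, where $P$ is the probability that the
cell $e$ gets no further edge, given $x$ specified edges in it. By
\eqref{fact}, $\E(X_e)_x\ge c\gl_e^x$. Now pair the remaining half-edges at $i$
one at a time. There are at most $d_i$ steps, each with at least $N-2d_i$
possible partners. In step $k$, the number of partners that give an edge in $e$
is at most $d_j$ if $i\ne j$, and at most $d_i-k$ if $i=j$. In both cases
$P\ge\exp\bigl(-\gl_e(1+O(p_i+p_j))\bigr)\ge ce^{-\gl_e}$.
\end{proof}

We also need a standard extension of the Cauchy--Schwarz inequality,
cf.\ \cite{Finner}.

\begin{lemma}\label{LCS}
Let $a_1,\dots,a_\ell$ be non-negative arrays, each indexed by some of the
variables $i_1,\dots,i_k$. If each variable occurs in at least two arrays, then
$\sum_{i_1,\dots,i_k}\prod_\nu a_\nu\le\prod_\nu\|a_\nu\|_{\ell^2}$.
\end{lemma}

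\begin{proof}
Suppose that $i_k$ occurs in $r\ge2$ arrays. Sum over $i_k$, using H\"older's
inequality and $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^2}$. This replaces each of
these arrays by its $\ell^2$ norm in $i_k$. Continue by induction.
\end{proof}

\section{Proof of Lemma \ref{LM}}\label{S:mom}

We first construct the mixture. Attach to each vertex a variable
$\zeta_i=e^{\ii\theta_i}$, $\theta_i\in(-\pi,\pi]$, and put
\[
 \xi_{ij}:=\zeta_i\zeta_j,\qquad t_i:=\sqrt{d_i}\,|\zeta_i-1|.
\]
For $\eta>0$, define the complex measure
\[
 d\mu_{i,\eta}:=\frac{d_i!\,e^{d_i\eta\zeta_i}}{(d_i\eta\zeta_i)^{d_i}}\,
 \frac{d\theta_i}{2\pi}.
\]
By Cauchy's formula,
\begin{equation}\label{mumom}
 \int\zeta_i^k\,d\mu_{i,\eta}=\frac{(d_i)_k}{(d_i\eta)^k},\qquad k\ge0.
\end{equation}
In particular, $\mu_{i,\eta}$ has total mass $1$.

Next, let $\eta$ be random, with density proportional to $e^{-N\chi(\eta)}$ on
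$(0,\infty)$, where $\chi(\eta):=(\eta^2-1)/2-\log\eta$. Integration by parts
gives
\begin{equation}\label{etamom}
 \E\eta^{-2k}=\frac{N^k}{(N-1)(N-3)\dotsm(N-2k+1)},\qquad 2k\le N.
\end{equation}
We have $\chi(\eta)\ge(\eta-1)^2/2$ everywhere, and $\chi(\eta)=O((\eta-1)^2)$
near $1$. Hence $y:=N\chi(\eta)$ satisfies
\begin{equation}\label{ey}
 \E e^{y/2}=O(1).
\end{equation}

By Stirling's formula, $|d\mu_{i,1}|\le C\sqrt{d_i}\,e^{-t_i^2/2}d\theta_i$, and
$t_i\ge\frac2\pi\sqrt{d_i}|\theta_i|$. Moreover,
$d\mu_{i,\eta}=e^{u}d\mu_{i,1}$, where
\[
 u=d_i(\eta-1)(\zeta_i-1)+d_i(\eta-1-\log\eta).
\]
Since $0\le\eta-1-\log\eta\le\chi(\eta)$, we have
$|u|\le\sqrt{2p_iy}\,t_i+p_iy$. This is at most $t_i^2/8+5p_iy$, and also at
most $C\sqrt{p_i}(1+y)(1+t_i)$. Using $|e^u-1|\le|u|e^{|u|}$, we obtain
\begin{align}
 \int e^{t_i^2/4}\,|d\mu_{i,\eta}|&\le Ce^{5p_iy},\label{mu1}\\
 \int e^{t_i^2/4}\,|d\mu_{i,\eta}-d\mu_{i,1}|
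 &\le C\sqrt{p_i}\,(1+y)e^{5p_iy}.\label{mu2}
\end{align}

Let $F$ be a finite sum of bounded functions, each depending on a bounded
number of the $\zeta_i$. Define
\[
 \Es F:=\E\int F\prod_id\mu_{i,\eta}.
\]
In each summand the unused variables integrate to $1$, so the expectation over
$\eta$ exists by \eqref{mu1}, \eqref{ey} and $p_*\to0$.

\begin{lemma}\label{Lrep}
Let $e_1,\dots,e_\ell$ be distinct cells, with $\ell$ fixed, and let $q_\nu$ be
a function attached to $e_\nu$ with $\|q_\nu\|_1<\infty$. Then
\[
 \E\prod_\nu q_\nu(X_{e_\nu})=\Es\prod_\nu\widetilde q_\nu(\xi_{e_\nu}).
\]
\end{lemma}

\begin{proof}
By \eqref{fact}, \eqref{mumom} and \eqref{etamom},
\[
 \E\prod_\nu(X_{e_\nu})_{k_\nu}=\Es\prod_\nu(\gl_{e_\nu}\xi_{e_\nu})^{k_\nu}.
\]
Expand the left side of the lemma by Newton's formula
$q(x)=\sum_k\nabla^kq(0)(x)_k/k!$, and the right side by \eqref{tq}. For fixed
$\eta$ we may integrate term by term. By \eqref{mumom}, only a finite set of
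terms, independent of $\eta$, survives, and the two expansions agree.
\end{proof}

For a function $\phi$ of $(\zeta_i)_{i\in I}$, where $|I|\le2$, let
\[
 [\phi]_\eps:=\sup|\phi|\exp\Bigl(-\eps\sum_{i\in I}t_i^2\Bigr).
\]
We write $\phi=O_*(a)$ if $[\phi]_\eps=O(a)$ for each fixed $\eps>0$. Such
bounds can be multiplied, and $\phi=O_*(a)$ implies $\Es\phi=O(a)$.

For $e=ij$, the number $z_e:=\sqrt{\gl_e}(\xi_e-1)$ satisfies
\begin{equation}\label{ze}
 |z_e|\le\sqrt{p_j}\,t_i+\sqrt{p_i}\,t_j\le\sqrt{p_*}\,(t_i+t_j).
\end{equation}
Thus Lemma \ref{Ltr} gives
\begin{equation}\label{tqb}
 \widetilde q(\xi_e)=O_*(\|q\|_1),\qquad
 \widetilde q(\xi_e)-\E q(\hX_e)=O_*(\sqrt{p_*}\,\|q\|_2).
\end{equation}
By Lemma \ref{Lrep} with $\ell=1$, it follows that
\begin{equation}\label{marg}
 \E|q(X_e)|=O(\|q\|_1),\qquad
 \E q(X_e)-\E q(\hX_e)=O(\sqrt{p_*}\,\|q\|_2).
\end{equation}

Now fix $m\ge2$ and $\eps:=1/(4m)$. Let $J_i$ denote integration against
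$\mu_{i,1}$; these operators are commuting projections. If $\Phi$ is a finite
sum of bounded functions of at most two variables, it has the Hoeffding
decomposition
\[
 \Phi=\sum_{|I|\le2}\Phi_I,\qquad
 \Phi_I:=\prod_{i\in I}(1-J_i)\prod_{i\notin I}J_i\,\Phi .
\]
Here $\Phi_I$ depends only on the variables in $I$, and $J_i\Phi_I=0$ for
$i\in I$. Define the norm
\[
 \|\Phi\|_*:=\Bigl(\sum_I[\Phi_I]_\eps^2\Bigr)^{1/2}.
\]
If $\phi$ depends on at most two variables, then \eqref{mu1} with $\eta=1$ gives
\begin{equation}\label{single}
 \|\phi\|_*\le C[\phi]_\eps .
\end{equation}

Although $\Es$ is not positive, it satisfies the following substitute for
H\"older's inequality.

\begin{lemma}\label{Lprod}
If $\ell\le m$, then
$\bigl|\Es\prod_{\nu=1}^\ell\Phi^{(\nu)}\bigr|
\le C\prod_{\nu=1}^\ell\|\Phi^{(\nu)}\|_*$.
\end{lemma}

\begin{proof}
Expand the product into terms $\prod_\nu\Phi^{(\nu)}_{I_\nu}$. Call $i$
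\emph{single} if it belongs to exactly one $I_\nu$. The term is then
annihilated by $J_i$, so we may replace $\mu_{i,\eta}$ by
$\mu_{i,\eta}-\mu_{i,1}$. The term involves at most $2m$ variables, and
$\ell\eps\le1/4$. Hence \eqref{mu1} and \eqref{mu2} bound its contribution by
\[
 C\E\bigl[(1+y)^{2m}e^{10mp_*y}\bigr]
 \prod_\nu\bigl[\Phi^{(\nu)}_{I_\nu}\bigr]_\eps
 \prod_{i\text{ single}}\sqrt{p_i}.
\]
The expectation is $O(1)$ by \eqref{ey}.

There are $O(1)$ patterns of sizes and overlaps of $I_1,\dots,I_\ell$. For a
given pattern, every vertex index occurs in at least two factors of the bound,
when the factors $\sqrt{p_i}$ are counted. Since $(\sqrt{p_i})_i$ is a unit
vector in $\ell^2$, Lemma \ref{LCS} gives the result.
\end{proof}

\begin{lemma}\label{Llin}
Let $\Phi:=\sum_e\widetilde q_e(\xi_e)$, where all $\|q_e\|_2<\infty$. Then
\[
 \|\Phi-\Es\Phi\|_*^2\le C\,\Gamma(q)^2+Cp_*\sum_e\|q_e\|_2^2 .
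\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lprod}, $|\Es\Phi-\Phi_\emptyset|\le C\|\Phi-\Phi_\emptyset\|_*$.
It thus suffices to bound the components with $I\ne\emptyset$. Only the cell
$ij$ contributes to $\Phi_{\{i,j\}}$, so by \eqref{tqb},
\[
 \Phi_{\{i,j\}}=O_*(\sqrt{p_*}\,\|q_{ij}\|_2).
\]

For $\Phi_{\{i\}}$ we use Lemma \ref{Ltr}, with $\gamma_e=\gamma_e(q)$, to write
\[
 \widetilde q_e(\xi_e)=\E q_e(\hX_e)+\gamma_e(\xi_e-1)+\rho_e(z_e).
\]
First let $e=ij$ with $j\ne i$. Since $J_i\zeta_i=J_j\zeta_j=1$, the middle
term contributes $\gamma_e(\zeta_i-1)$. The last term contributes the same as
$\rho_e(z_e)-\rho_e(z')$, where $z':=\sqrt{\gl_e}(\zeta_j-1)$, because $z'$ does
not depend on $\zeta_i$. We have $|z_e-z'|=\sqrt{p_j}\,t_i$, and $z'$ also
satisfies \eqref{ze}. The bound on $\rho_e'$ therefore gives
\[
 \rho_e(z_e)-\rho_e(z')=O_*(\sqrt{p_*p_j}\,\|q_e\|_2).
\]

Next let $e=ii$. Then $\xi_e-1=2(\zeta_i-1)+(\zeta_i-1)^2$. Since
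$|\gamma_e|\le\sqrt{\gl_e}\|q_e\|_2$, we have
$|\gamma_e||\zeta_i-1|^2\le N^{-1/2}t_i^2\|q_e\|_2$, where
$N^{-1}\le p_*$. Also $\rho_e(z_e)=O_*(p_*\|q_e\|_2)$. Altogether,
\[
 \Phi_{\{i\}}=\Bigl(2\gamma_{ii}+\sum_{j\ne i}\gamma_{ij}\Bigr)(\zeta_i-1)
 +O_*\Bigl(\sqrt{p_*}\,\|q_{ii}\|_2
 +\sqrt{p_*}\sum_{j\ne i}\sqrt{p_j}\,\|q_{ij}\|_2\Bigr).
\]
Finally, $\zeta_i-1=O_*(d_i^{-1/2})$, and the last sum is at most
$(\sum_j\|q_{ij}\|_2^2)^{1/2}$. Square and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LM}]
The $s$th cumulant of a random variable with moments $x_1,x_2,\dots$ is
$x_s+P_s(x_1,\dots,x_{s-1})$, where all monomials of the polynomial $P_s$ have
degree at least $2$. Conversely, the $m$th moment is a polynomial $B_m$ in the
first $m$ cumulants. Put
\[
 F_{s,e}:=\widetilde{q_e^s}(\xi_e),\qquad
 x_{s,e}:=\E q_e(X_e)^s=\Es F_{s,e},
\]
and
\begin{align*}
 K_s&:=\sum_e\bigl(F_{s,e}+P_s(F_{1,e},\dots,F_{s-1,e})\bigr),\\
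 \kappa_s&:=\sum_e\bigl(x_{s,e}+P_s(x_{1,e},\dots,x_{s-1,e})\bigr).
\end{align*}
Then $\kappa_s$ is the $s$th cumulant of $\bU$, and $\kappa_1=\E U$.

Expand $(U-\kappa_1)^m$ into products over distinct cells, and apply Lemma
\ref{Lrep} to each product. Inside $\Es$ we get the polynomial that expresses
the $m$th moment of a sum of independent variables, shifted by $\kappa_1$, in
terms of their individual moments, evaluated at the $F_{s,e}$. Consequently,
\begin{align}
 \E(U-\E U)^m&=\Es B_m(K_1-\kappa_1,K_2,\dots,K_m),\label{bell}\\
 \E(\bU-\E\bU)^m&=B_m(0,\kappa_2,\dots,\kappa_m).\label{bell2}
\end{align}

Let $w_e:=\|q_e\|_2\le1$, so that $\|q_e^s\|_2\le A^{s-1}w_e$. By \eqref{tqb}
and \eqref{marg},
\[
 F_{s,e}=O_*(w_e),\qquad x_{s,e}=O(w_e),\qquad
 F_{s,e}-x_{s,e}=O_*(\sqrt{p_*}\,w_e).
\]
For $s\ge2$ we also have $x_{s,e}=O(w_e^2)$, and thus $\kappa_s=O(1)$. Since the
monomials of $P_s$ have degree at least $2$,
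\[
 P_s(F_{1,e},\dots)-P_s(x_{1,e},\dots)=O_*(\sqrt{p_*}\,w_e^2).
\]
By \eqref{single}, the sum of these differences has norm $O(\sqrt{p_*})$.
Lemma \ref{Llin} applies to $\sum_e(F_{s,e}-x_{s,e})$, and we obtain
\[
 \|K_s-\kappa_s\|_*=O\bigl(\Gamma((q_e^s))+\sqrt{p_*}\bigr)\to0,
 \qquad 1\le s\le m.
\]
The difference between \eqref{bell} and \eqref{bell2} is $\Es$ of a polynomial
in the $K_s-\kappa_s$ of degree at most $m$, with bounded coefficients and no
constant term. It tends to $0$ by Lemma \ref{Lprod}.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{TU} and \ref{TN}}

\begin{proof}[Proof of Theorem \ref{TU}]
We may assume that $\sigma=1$ and $T=\sum_eh_e(X_e)$. By \eqref{marg},
$V=O(1)$. Since $\E h_e(\hX_e)=0$, \eqref{tqb} gives
$\widetilde h_e(\xi_e)=O_*(\sqrt{p_*v_e})$, and so
$\E h_e(X_e)=O(\sqrt{p_*v_e})$. Thus $\Var\bT=V+O(p_*)$. With
$\Phi:=\sum_e\widetilde h_e(\xi_e)$, Lemma \ref{Lrep} yields
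\[
 \Var T=V+\Es(\Phi-\Es\Phi)^2-\sum_e\Es\widetilde h_e(\xi_e)^2 .
\]
The last sum is $O(p_*)$. So is the middle term, by Lemmas \ref{Lprod} and
\ref{Llin} and $\Gamma(h)=0$. This proves the first part.

Now assume \eqref{row}. Let $(u_e)$ be any family with
$\E|u_e(\hX_e)|^{4/3}=O(v_e)$. We claim that $\Gamma(u)\to0$. By H\"older's
inequality, $|\gamma_e(u)|\le Cv_e^{3/4}(\gl_e^2+\gl_e)^{1/4}$. Furthermore,
$\sum_j\gl_{ij}\le d_i$ and $\sum_j\gl_{ij}^2\le p_*d_i^2$. A second use of
H\"older's inequality gives
\[
 \frac1{d_i}\Bigl(\sum_j|\gamma_{ij}(u)|\Bigr)^2
 \le C\sigma_i^3\Bigl(p_*+\frac1{d_i}\Bigr)^{1/2}
 \le C\sigma_i^2\Bigl(\sqrt{p_*}+\frac{\sigma_i}{\sqrt{d_i}}\Bigr).
\]
The claim follows from \eqref{row} and $\sum_i\sigma_i^2\le2$.

Fix $A\ge1$, and let $q_e:=h_e\ett{|h_e|\le A}$. The claim applies to $(q_e^s)$
for $s\ge2$, and to $(h_e-q_e)$. Since $\Gamma(h)=0$, we have
$\Gamma(q)=\Gamma(h-q)\to0$. Hence Lemma \ref{LM} applies.

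The variable $\bU-\E\bU$ has bounded variance and is a sum of independent
centred terms bounded by $2A$. Its moment generating function is therefore
uniformly bounded near $0$. Along any subsequence where it converges in
distribution, its moments converge and determine the limit, so $U-\E U$ has the
same limit. Thus the L\'evy distance between $U-\E U$ and $\bU-\E\bU$ tends
to $0$.

Finally, \eqref{marg} and Chebyshev's inequality give
\[
 \P(T\ne U)+\P(\bT\ne\bU)\le2\sum_e\P(|h_e(X_e)|>A)\le CA^{-2},
\]
with $C$ independent of $A$. Also, $\E T-\E U=\E\bT-\E\bU$. Hence the L\'evy
distance between $T-\E T$ and $\bT-\E\bT$ is at most $CA^{-2}+o(1)$, and $A$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TN}]
Again let $\sigma=1$, and let $\Lambda_e$ be the summand in \eqref{lyap}. We
first verify \eqref{row}. If $\gl_e\le1$, then $\E g_e(\hX_e)=0$ and two uses
of the Cauchy--Schwarz inequality give
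\[
 \|g_e\|_2^2\le \exp(\gl_e)\E\bigl[g_e(\hX_e)^2;\hX_e\ge1\bigr]
 \le3\sqrt{\gl_e}\,\|g_e\|_4^2 .
\]
For $\gl_e>1$ the resulting bound is trivial. Hence
$v_e\le4\sqrt{\gl_e\Lambda_e}$, so $\sigma_i^2\le4\sqrt{d_i\Lambda}$, and
\eqref{row} holds. By Theorem \ref{TU} and $V=\Omega(1)$, it now suffices to
prove that, for fixed real $u$,
\begin{equation}\label{chf}
 \E\exp\bigl(\ii u(\bT-\E\bT)\bigr)=\exp(-u^2\Var\bT/2)+o(1).
\end{equation}

Let $\delta:=(\Lambda+\sqrt{p_*})^{1/2}$, and call $e$ \emph{large} if
$v_e>\delta$. By independence, we may prove \eqref{chf} separately for the sums
over the large cells and over the other cells. Note that
$\|h_e\|_4^4\le24v_e^2+8\Lambda_e$. For the other cells, \eqref{marg} thus
gives $\sum\E h_e(X_e)^4=O(\delta+\Lambda)\to0$, and Lyapunov's theorem applies.

There are at most $1/\delta$ large cells. In each of them replace $\bX_e$ by
$\hX_e$. By \eqref{marg}, applied to indicator functions, to $h_e$ and to
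$h_e^2$, this changes the distribution (in total variation), the mean and the
variance of the sum by $O(\sqrt{p_*}/\delta)=o(1)$. Over the large cells,
$\sum\|g_e\|_2^2\le(\Lambda/\delta)^{1/2}\to0$, so the $g_e$ may be discarded.
What remains is $\sum b_e(\hX_e-\gl_e)$. The logarithm of its characteristic
function is
\[
 \sum\gl_e\bigl(\exp(\ii ub_e)-1-\ii ub_e\bigr)
 =-\frac{u^2}2\sum\gl_eb_e^2+O\Bigl(\sum\gl_e|b_e|^3\Bigr),
\]
and $\sum\gl_e|b_e|^3\le\Lambda^{1/2}\to0$.
\end{proof}

To apply Theorem \ref{TN} we need a lower bound on $V$.

\begin{lemma}\label{Lvar}
Let $e=ij$ be a cell other than a loop at a vertex of degree $1$. Then
\begin{equation}\label{var1}
 \E h_e(X_e)^2\ge cv_e-C\|g_e\|_2^2 .
\end{equation}
Moreover, for fixed $K$, we have $\E h_e(X_e)^2\ge cv_e$ in each of the
following cases.
\begin{enumerate}
\item[(i)] $g_e=0$.
\item[(ii)] $\gl_e\ge1$ and $\|g_e\|_4\le K\|g_e\|_2$.
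\item[(iii)] $i\ne j$, $\gl_e\max(p_i,p_j)\le K$, and for some $x\in\{0,1\}$
with $d_i,d_j\ge x+2$,
\[
 \|g_e\|_2^2\le K\bigl(\nabla^2f_e(x)\bigr)^2\min_{x\le k\le x+2}\P(\hX_e=k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E(X_e-\gl_e)^2\ge c\gl_e$. For $\gl_e\ge1$ this follows from
\eqref{marg}, and for $\gl_e\le1$ from Lemma \ref{Lsmall} with $x=0,1$. Hence,
by \eqref{marg},
\[
 \E h_e(X_e)^2\ge\tfrac12b_e^2\E(X_e-\gl_e)^2-\E g_e(X_e)^2
 \ge c\gl_eb_e^2-C\|g_e\|_2^2 .
\]
This gives \eqref{var1} and case (i).

In case (ii), $\|h_e^2\|_2=O(v_e)$, so
$\E h_e(X_e)^2=(1+O(\sqrt{p_*}))v_e$ by \eqref{marg}.

In case (iii), $\nabla^2h_e=\nabla^2f_e$, so $|h_e(k)|\ge|\nabla^2f_e(x)|/4$
for some $k\in\{x,x+1,x+2\}$. Lemma \ref{Lsmall} gives
$\E h_e(X_e)^2\ge c\|g_e\|_2^2$, and we combine this with \eqref{var1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
An integer-valued variable with bounded variance, or with bounded absolute
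mean, has an atom whose mass stays away from $0$. It is therefore not
asymptotically normal. Moreover, $\sum_id_i^2=O(N)$ implies $\E Z=O(1)$ by
\eqref{fact}, and $\tM,M',R\le Z$. Applying this to subsequences gives all the
necessity statements.

For sufficiency, call $ij$ \emph{proper} if $i\ne j$ and $d_i,d_j\ge2$. On the
proper cells, let $f_e(x)$ be $\binom x2$, $(x-1)_+$ or $\ett{x\ge2}$, according
to the variable considered. For $Z$ and $R$, let $f_{ii}(x)=x$. In all other
cases let $f_e=0$. This represents the variable correctly, since $X_{ij}\le1$
when $\min(d_i,d_j)=1$. Note that $g_e=0$ unless $e$ is proper.

We will show in each case that $\max_e|b_e|=o(\sigma)$. The loops at vertices
of degree $1$ then contribute at most $\max_eb_e^2=o(\sigma^2)$ to $\sigma^2$,
and can be ignored when we bound $V$. Lemma \ref{Lvar}(i) covers the other
cells that are not proper. By Lemma \ref{Lfour}, Lemma \ref{Lvar}(iii) with
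$x=0$ covers the proper cells with $\gl_e\le1$.

\smallskip
(i), (ii): Let $Q$ be the sum of $\gl_e^2$ over the proper cells. Then
$\E M\asymp Q$ by \eqref{fact}, and $\sigma^2\ge Q/2$. Since
$\sum_jp_j^2\le p_*$, the Cauchy--Schwarz inequality gives
\[
 0\le\beta_{i\cdot}\le\omega:=\sqrt{p_*Q}+p_* .
\]
In (i) it is immediate that $\sigma\to\infty$. In (ii) this is clear along
subsequences with $Q\to\infty$. Along subsequences with $Q=O(1)$ we have
$b_{ii}\ge1-2\omega\to1$, so
$\sigma^2\ge(1-o(1))\sum_i\gl_{ii}\to\infty$.

Let $\ell$ be the largest $\gl_e$ over the proper cells, or $0$ if there are
none. Either $\ell\le4\omega$, or the cell attaining $\ell$ has
$b_e\ge\ell-2\omega\ge\ell/2$. Thus
\begin{equation}\label{dich}
 \ell\le4\omega\qquad\text{or}\qquad\sigma^2\ge\ell^3/4 .
\end{equation}
In both cases $\ell=o(\sigma)$. All $\beta_e$ lie in $[0,\ell+1]$, so
$|b_e|\le2(\ell+1)=o(\sigma)$. By Lemma \ref{Lfour},
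\[
 \Lambda=O\bigl((1+\ell^2)\sigma^2\bigr)=o(\sigma^4).
\]
Lemma \ref{Lvar}(ii) covers the proper cells with $\gl_e\ge1$, so
$V=\Omega(\sigma^2)$. Theorem \ref{TN} applies.

\smallskip
(iii): In case (b), consider the proper cells $ij$ with $d_j\le D$. They have
$\gl_{ij}\le Dp_*\le1$, so Lemma \ref{Lfour} gives
\begin{equation}\label{caseb}
 \sigma^2\ge\frac c{N^2}\sum_{j:\,2\le d_j\le D}d_j^2
 \Bigl(\sum_id_i^2-N-D^2\Bigr)
 \ge c'\Bigl(\frac1N\sum_id_i^2-2\Bigr).
\end{equation}
Also, $\Var T=O(\sigma^2)$ by Theorem \ref{TU}. It is therefore enough to show
that $\sigma\to\infty$ implies both asymptotic normality and
$\Var T\asymp\sigma^2$.

So let $\sigma\to\infty$. By Lemma \ref{Lfour}, $|b_e|\le2$ and
$\Lambda=O(\sigma^2)=o(\sigma^4)$. Fix $K\ge1$. The proper cells with
$\gl_e\ge1$ and $\gl_e\max(p_i,p_j)\le K$ have $d_i,d_j\ge1/p_*\ge3$. They are
covered by Lemma \ref{Lvar}(iii), with $x=0$ for $\tM$ and $R$, and with $x=1$
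for $M'$.

Each remaining proper cell can be written $ij$ with $\gl_{ij}>K/p_j$. For a
given $j$ there are at most $d_jp_j$ such cells, and each has
$\|g_e\|_2^2=O(e^{-K/(2p_*)})$. Using \eqref{var1} for these cells, we get
\[
 V\ge c\sigma^2-Ce^{-K/(2p_*)}\sum_jd_j^2/N .
\]
In case (a), the last term is $o(1)$ if $K$ is large enough. In case (b), it is
$o(\sigma^2)$ by \eqref{caseb}. Hence $V=\Omega(\sigma^2)$, and Theorem
\ref{TN} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\alpha:=1/(\tau-1)\in(\frac12,1)$ and $L:=n^{3-\tau}$. Then $N\asymp n$,
condition (a) holds, and $\gl_{ij}\asymp(L/(ij))^\alpha$. By the preceding
proof, it suffices to find the order of $\sigma^2$ and to see that it tends to
infinity. The map $(\beta_{ij})\mapsto(b_{ij})$ is an orthogonal projection for
the weights $p_ip_j$, so
\[
 \sum_e\|g_e\|_2^2\le\sigma^2\le\sum_e\Var f_e(\hX_e).
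\]

For $M$ we have $\ell\asymp L^\alpha$ and $Q\asymp\ell^2$, so $\omega=o(\ell)$.
Thus \eqref{dich} gives $\sigma^2\ge\ell^3/4$, while
$\sigma^2\le Q/2+\ell Q=O(\ell^3)$. This proves the claims on $M$. The claim on
$Z$ follows from Theorem \ref{T1}(ii).

For $\tM$, $M'$ and $R$, there are $\Theta(L\log L)$ cells with $i<j$ and
$L\le ij\le2L$. They are proper and have $\gl_{ij}\asymp1$, so
$\sigma^2=\Omega(L\log L)$. Conversely,
$\Var f_{ij}(\hX_{ij})=O(\min(\gl_{ij},\gl_{ij}^2))$ for $i\ne j$, and
$O(x\log(x+2))$ cells have $ij\le x$. Summing over dyadic ranges of $ij$, and
using $\alpha<1<2\alpha$, we get $O(L\log L)$. The loops add only
$O(L^\alpha)$.
\end{proof}

\section{Bipartite graphs}\label{S:bip}

Suppose now that the vertices form two parts, of sizes $n'$ and $n''$, and that
the degrees in each part have sum $N$. Match the half-edges of the two parts by
a uniformly random bijection. Then $(X_{ij})$ is a contingency table with given
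margins, distributed as under the hypothesis of independence.

The cells are now the pairs $ij$ with one vertex in each part. We keep
$p_i=d_i/N$ and $\gl_{ij}=d_id_j/N$. In $\beta_{i\cdot}$, $\sigma_i^2$ and
\eqref{Gamma}, the index $j$ runs over the part not containing $i$, and
$\beta_{\cdot\cdot}:=\sum_{ij}p_ip_j\beta_{ij}$, summed over all cells.

\begin{theorem}\label{TB}
Theorems \ref{TU} and \ref{TN} hold in the bipartite model.
\end{theorem}

\begin{proof}
The right side of \eqref{fact} becomes $\prod_i(d_i)_{k_i}/(N)_k$. Let $\eta$
have density proportional to $\eta e^{-2N\chi(\eta)}$. Then $N\eta^2$ has a
gamma distribution with shape $N+1$, so $\E\eta^{-2k}=N^k/(N)_k$. This replaces
\eqref{etamom} and gives Lemma \ref{Lrep}. The bound \eqref{ey} still holds for
$y=N\chi(\eta)$. The vector $(\sqrt{p_i})_i$ now has norm $\sqrt2$, which
affects only a constant in Lemma \ref{Lprod}. All other steps, including Lemmas
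\ref{Lsmall} and \ref{Lvar}, are unchanged, with the terms for loops omitted.
\end{proof}

When all degrees are $1$, this gives a form of the combinatorial central limit
theorem \cite{Hoeffding}. We apply it to three standard statistics. The first
is $M=\sum_{ij}\binom{X_{ij}}2$, an affine function of the Rand index of two
partitions \cite{HA}. The others are Pearson's statistic and the likelihood
ratio statistic,
\[
 T_{\mathrm P}:=\sum_{ij}\frac{(X_{ij}-\gl_{ij})^2}{\gl_{ij}},\qquad
 T_{\mathrm L}:=2\sum_{ij}X_{ij}\log\frac{X_{ij}}{\gl_{ij}} .
\]
For one-way tables, the corresponding limit theorems are due to Morris
\cite{Morris}.

\begin{theorem}\label{TC}
Suppose that $\max_id_i=o(N)$ in the bipartite model.
\begin{enumerate}
\item[(i)] $M$ is asymptotically normal if and only if\/ $\E M\to\infty$.
\item[(ii)] If all $d_i\ge2$ and $n'n''\min_{ij}\gl_{ij}^2\to\infty$, then
$T_{\mathrm P}$ is asymptotically normal.
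\item[(iii)] If all $d_i\ge2$ and
$\sum_{ij}\min(\gl_{ij}^2,1)/\log^2N\to\infty$, then $T_{\mathrm L}$ is
asymptotically normal.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{T1}(i) gives (i) without change.

For (ii), $f_e(x)$ is $2\gl_e^{-1}\binom x2$ plus an affine function, and
$\beta_e=1/\gl_e$. By Lemma \ref{Lfour}, $\|g_e\|_2^2=2$ and
$\|g_e\|_4^4=O(1+\gl_e^{-2})$. Thus $\sigma^2\ge2n'n''\to\infty$. With
$\gl_0:=\min_e\gl_e$, we have $|b_e|\le2/\gl_0$, and so
$\Lambda=O((1+\gl_0^{-2})\sigma^2)=o(\sigma^4)$.

For (iii), the margins determine $\sum X_{ij}\log\gl_{ij}$, so we may take
$f_e(x)=x\log x$. By Lemma \ref{Lfour},
$\sigma^2\ge c\sum_e\min(\gl_e^2,1)$ and $b_e=O(\log N)$. Hence
$\Lambda=O(\sigma^2\log^2N)=o(\sigma^4)$.

In both cases, Lemma \ref{Lvar}(ii) covers the cells with $\gl_e\ge1$, and
Lemma \ref{Lvar}(iii) with $x=0$ covers the rest. Thus $V=\Omega(\sigma^2)$,
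and Theorem \ref{TB} applies.
\end{proof}

\end{document}
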